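\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\title[Trace inequalities without Wolff potentials]{Trace inequalities and nonlinear Dirichlet problems without Wolff potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hara characterizes the $L^{p}(w)$-$L^{q}(\sigma)$ trace inequality, $0<q<p$, by the solvability of $-\divergence\A(x,\nabla u)=\sigma$ with zero boundary values, and gives two-sided bounds for the minimal solution. We give a short proof of the whole theorem, with the same constants. The solution is the increasing limit of the solutions to $-\divergence\A(x,\nabla u_k)=(1-u_k/k)\sigma$, and its minimality follows from Poisson modification and Harnack's inequality. The proof needs no Wolff potential estimate, no decomposition of $\sigma$, and no theory of renormalized solutions.
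\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

Fix a bounded domain $\Omega\subset\R^{n}$ and an exponent $1<p<\infty$. This paper concerns the Dirichlet problem
\begin{equation}\label{eqn:problem}
\begin{cases}
-\divergence\A(x,\nabla u)=\sigma & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
The operator is modeled on the $p$-Laplacian with a $p$-admissible weight $w$, and $\sigma$ is a nonnegative Radon measure on $\Omega$ whose total mass may be infinite. The question of solvability for such data goes back to Bidaut-V\'eron \cite[Problem 2]{BV}. One looks for the least nonnegative $\A$-superharmonic function with Riesz measure $\sigma$; the definitions are given in Sect.~\ref{sec:prelim}.

Hara \cite{H2} related this problem to the trace inequality
\begin{equation}\label{eqn:trace}
\|f\|_{L^{q}(\Omega;\sigma)}\le C_{1}\|\nabla f\|_{L^{p}(\Omega;w)},
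\quad\forall f\in C_{c}^{\infty}(\Omega),
\end{equation}
in the range $0<q<p$. Earlier versions of his result are in \cite{SV} for linear operators and in \cite{H1} for the weighted $p$-Laplacian. To state it, let $\alpha$ and $\beta$ be the structure constants of $\A$, and put
\[
\theta=\frac{p-1}{p-q},
\qquad
L=\frac{\beta^{p}}{\alpha^{p-1}},
\qquad
M=\frac{\theta^{p-1}}{q\alpha}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{H2}}]\label{thm:main}
Let $\A$ satisfy \eqref{eqn:structure}, let $0<q<p$, and let $\sigma$ be a nonnegative Radon measure on $\Omega$. If \eqref{eqn:trace} holds with best constant $C_{1}$, then \eqref{eqn:problem} has a minimal nonnegative $\A$-superharmonic solution $u$. It satisfies
\begin{equation}\label{eqn:BC}
u^{\theta}\in H_{0}^{1,p}(\Omega;w),
\end{equation}
together with the bounds
\begin{equation}\label{eqn:energy}
L^{-1}C_{1}^{q}\le\|\nabla u^{\theta}\|_{L^{p}(\Omega;w)}^{p-q}\le MC_{1}^{q}
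\end{equation}
and
\begin{equation}\label{eqn:COV}
L^{-\frac1p}C_{1}\le\left(\int_{\Omega}u^{q\theta}\,d\sigma\right)^{\frac{p-q}{pq}}\le M^{\frac1p}C_{1}.
\end{equation}
Conversely, \eqref{eqn:trace} holds whenever some nonnegative $\A$-superharmonic solution to \eqref{eqn:problem} satisfies \eqref{eqn:BC}.
\end{theorem}

The bounds come from two short computations with test functions. The real work is to produce bounded approximate solutions to which these computations apply, and to show that their limit is minimal. For this, \cite{H2} imports two theorems from \cite{H1}. The first exhausts $\sigma$ by restrictions that have bounded potentials. Its proof uses the existence theory for finite measures \cite{Mik} and both halves of the Wolff potential estimate of Kilpel\"ainen and Mal\'y \cite{KM}. The second is a comparison principle for unbounded supersolutions, which refines one of Cao and Verbitsky \cite{CV}.

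For unweighted equations on $\R^{n}$, Phuc and Verbitsky \cite{PV} construct minimal solutions by cutting $\sigma$ along the level sets of its Wolff potential. They deduce minimality from the theorem of Kilpel\"ainen, Kuusi and Tuhola-Kujanp\"a\"a \cite{KKT} that superharmonic functions are locally renormalized solutions. That theorem again rests on the Wolff potential estimate, as does its recent extension \cite{CKLZ}. The more direct construction in \cite{H3} assumes a Morrey condition on the measure and a capacity density condition on the domain.

We replace this machinery by two observations.
\begin{enumerate}[label=(\roman*)]
\item
The measure need not be cut. On domains $\Omega_{k}$ that exhaust $\Omega$, we solve
\begin{equation}\label{eqn:damped}
-\divergence\A(x,\nabla u_{k})=\left(1-\frac{u_{k}}{k}\right)\sigma,
\qquad u_{k}\in H_{0}^{1,p}(\Omega_{k};w).
\end{equation}
The term $u_{k}\sigma/k$ makes the problem coercive on a space where $\sigma$ is a bounded functional. It also forces $u_{k}\le k$, and the solutions increase with $k$.
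\item
Given any supersolution $v$, we make it harmonic in the open set $\{v>k\}$. By Harnack's inequality the resulting function is locally bounded. It is a supersolution to \eqref{eqn:damped}, so the usual weak comparison argument gives $u_{k}\le v$.
\end{enumerate}
Besides textbook facts from \cite{HKM} and the Minty--Browder theorem, the only result we quote is the weak continuity of Riesz measures \cite{TW}, which the original proof also uses.

The two computations with test functions, which occupy Sect.~\ref{sec:trace}, are taken from \cite{H1,H2}. Equations with a measure as the coefficient of an absorption term are familiar from homogenization; see Dal Maso and Murat \cite{DM}. Poisson modifications were combined with Harnack inequalities in \cite{TW} to prove potential estimates, and the boundedness in (ii) is a nonlinear relative of the Maria--Frostman maximum principle. Our contribution is the use of (i) and (ii) to construct the minimal solution.

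\subsection*{Organization of the paper}
Sect.~\ref{sec:prelim} lists the standard facts that we use. Sect.~\ref{sec:minimal} carries out (i) and (ii). The proof of Theorem \ref{thm:main} is completed in Sect.~\ref{sec:trace}.

\subsection*{Notation}
We write $dw=w\,dx$, $\fint_{B}=w(B)^{-1}\int_{B}$ and $t_{+}=\max\{t,0\}$. The norm of $L^{p}(w)$ is $\|\cdot\|_{p}$, and $\mathbf{1}_{E}$ is the indicator function of $E$. The letter $D$ denotes a subdomain of $\Omega$, and the constant $C$ may change from one occurrence to the next.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted Sobolev spaces}

The weight $w$ is $p$-admissible: the measure $dw$ is doubling on $\R^{n}$ and supports a $(1,p)$-Poincar\'e inequality. The spaces $H^{1,p}(D;w)$, $H^{1,p}_{\loc}(D;w)$ and $H_{0}^{1,p}(D;w)$, the $(p,w)$-capacity and the term \emph{quasieverywhere} (q.e.) are as in \cite[Chapters 1, 2 and 4]{HKM}. We norm $H_{0}^{1,p}(D;w)$ by $\|\nabla\cdot\|_{p}$ and extend its elements by zero.

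Sobolev functions are always represented by their quasicontinuous versions. These are unique q.e., and a sequence that converges in norm has a subsequence that converges q.e. Let $\M_{0}^{+}(D)$ be the class of nonnegative Radon measures on $D$ that vanish on sets of capacity zero. We use two elementary facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:extend}
Suppose that $r>0$ and that a Radon measure $\nu\ge0$ satisfies $\|f\|_{L^{r}(\nu)}\le C\|\nabla f\|_{p}$ for all $f\in C_{c}^{\infty}(D)$. Then $\nu\in\M_{0}^{+}(D)$, by the definition of capacity. By Fatou's lemma, the same inequality holds for all $f\in H_{0}^{1,p}(D;w)$.
\item\label{S:monotone}
If $f_{j}\in H_{0}^{1,p}(D;w)$, $0\le f_{j}\uparrow f$ and $\|\nabla f_{j}\|_{p}\le C$, then $f\in H_{0}^{1,p}(D;w)$ and $\|\nabla f\|_{p}\le C$. This follows from the Poincar\'e inequality and weak compactness.
\end{enumerate}

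\subsection{$\A$-superharmonic functions}

The map $\A\colon\Omega\times\R^{n}\to\R^{n}$ is measurable in the first variable and continuous in the second. With constants $0<\alpha\le\beta<\infty$, it satisfies
\begin{equation}\label{eqn:structure}
\begin{gathered}
\A(x,\xi)\cdot\xi\ge\alpha w(x)|\xi|^{p},
\qquad
|\A(x,\xi)|\le\beta w(x)|\xi|^{p-1},
\\
(\A(x,\xi)-\A(x,\eta))\cdot(\xi-\eta)>0,
\qquad
\A(x,t\xi)=t|t|^{p-2}\A(x,\xi)
\end{gathered}
\end{equation}
for $x\in\Omega$, $\xi\ne\eta$ and $t\in\R$.

Continuous weak solutions to $-\divergence\A(x,\nabla h)=0$ are called \emph{$\A$-harmonic}. A lower semicontinuous function $z\colon D\to(-\infty,\infty]$, $z\not\equiv\infty$, is \emph{$\A$-superharmonic} if it has the following comparison property: whenever $h\in C(\overline{G})$ is $\A$-harmonic in a domain $G\Subset D$ and $h\le z$ on $\partial G$, we have $h\le z$ in $G$. The truncations $\min\{z,m\}$ are then $\A$-superharmonic. The \emph{Riesz measure} of $z$ is the nonnegative Radon measure $\mu[z]$ given by
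\begin{equation}\label{eqn:riesz}
\int_{D}\varphi\,d\mu[z]=\lim_{m\to\infty}\int_{D}\A(x,\nabla\min\{z,m\})\cdot\nabla\varphi\,dx,
\quad\forall\varphi\in C_{c}^{\infty}(D).
\end{equation}

A nonnegative $\A$-superharmonic function $u$ in $\Omega$ is a \emph{solution} to \eqref{eqn:problem} if $\mu[u]=\sigma$, and a \emph{supersolution} if $\mu[u]\ge\sigma$. A solution is \emph{minimal} if it lies below every such supersolution at every point of $\Omega$.

The following facts are in \cite[Chapters 3, 6, 7, 10 and 21]{HKM}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:basic}
An $\A$-superharmonic function is quasicontinuous and finite q.e. An inequality between two such functions holds everywhere if it holds a.e. Every weak supersolution to $-\divergence\A(x,\nabla z)=0$ has an $\A$-superharmonic representative.
\item\label{P:weak}
If $z$ is $\A$-superharmonic and locally bounded in $D$, then $z\in H^{1,p}_{\loc}(D;w)$ and $\mu[z]\in\M_{0}^{+}(D)$. For every open $G\Subset D$,
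\[
\int_{G}\A(x,\nabla z)\cdot\nabla\varphi\,dx=\int_{G}\varphi\,d\mu[z],
\quad\forall\varphi\in H_{0}^{1,p}(G;w).
\]
\item\label{P:limit}
In a domain, the limit of a nondecreasing sequence of $\A$-superharmonic functions is $\A$-superharmonic or identically infinite. The limit of a nonincreasing sequence of nonnegative $\A$-harmonic functions is $\A$-harmonic.
\item\label{P:harnack}
There are $C,s>0$ such that, for every ball $B$ and every $z\ge0$ that is $\A$-superharmonic in $2B$,
\[
\left(\fint_{B}z^{s}\,dw\right)^{1/s}\le C\inf_{B}z.
\]
If $z$ is $\A$-harmonic in $2B$, then also $\sup_{B}z\le C\inf_{B}z$. In particular, a nonnegative $\A$-superharmonic function in a domain is either positive or identically zero.
\item\label{P:poisson}
Every open set is exhausted by relatively compact regular open subsets. If $G\Subset\Omega$ is regular and $z$ is $\A$-superharmonic in $\Omega$, then the Poisson modification $P(z,G)$ is $\A$-superharmonic in $\Omega$, $\A$-harmonic in $G$, at most $z$ in $G$, and equal to $z$ outside $G$.
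\end{enumerate}

Finally, we need the weak continuity theorem of Trudinger and Wang, in the weighted form used in \cite{H1,H2}.

\begin{theorem}[{\cite[Theorem 3.1]{TW}}]\label{thm:TW}
Let $z_{j}$ and $z$ be nonnegative $\A$-superharmonic functions in $D$ with $z_{j}\to z$ a.e. Then $\int_{D}\varphi\,d\mu[z_{j}]\to\int_{D}\varphi\,d\mu[z]$ for all $\varphi\in C_{c}^{\infty}(D)$.
\end{theorem}

\section{The minimal solution}\label{sec:minimal}

In this section $\sigma$ is any measure in $\M_{0}^{+}(\Omega)$. Choose domains $\Omega_{1}\Subset\Omega_{2}\Subset\cdots$ with union $\Omega$. We begin by solving \eqref{eqn:damped}.

\begin{lemma}\label{lem:damped}
For each $k\ge1$ there is $u_{k}\in H_{0}^{1,p}(\Omega_{k};w)$, $\A$-superharmonic in $\Omega_{k}$, such that $0\le u_{k}\le k$ and
\begin{equation}\label{eqn:weak-damped}
\int_{\Omega_{k}}\A(x,\nabla u_{k})\cdot\nabla\varphi\,dx=\int_{\Omega_{k}}\left(1-\frac{u_{k}}{k}\right)\varphi\,d\sigma
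\end{equation}
for all $\varphi\in V:=H_{0}^{1,p}(\Omega_{k};w)\cap L^{2}(\Omega_{k};\sigma)$.

Moreover, let $z\ge0$ be locally bounded and $\A$-superharmonic in a domain containing $\overline{\Omega_{k}}$. If $\mu[z]\ge(1-z/k)\sigma$ in $\Omega_{k}$, then $u_{k}\le z$ in $\Omega_{k}$.
\end{lemma}

\begin{proof}
Since $\sigma\in\M_{0}^{+}(\Omega)$, the map $f\mapsto(\nabla f,f)$ identifies $V$ with a closed subspace of $L^{p}(w)^{n}\times L^{2}(\sigma)$. Hence $V$ is reflexive. The operator $T\colon V\to V^{*}$ defined by
\[
\langle Tf,\varphi\rangle=\int_{\Omega_{k}}\A(x,\nabla f)\cdot\nabla\varphi\,dx+\frac1k\int_{\Omega_{k}}f\varphi\,d\sigma
\]
is continuous and monotone. It is coercive because $\langle Tf,f\rangle\ge\alpha\|\nabla f\|_{p}^{p}+k^{-1}\|f\|_{L^{2}(\sigma)}^{2}$. By the Minty--Browder theorem \cite[Corollary III.1.8]{KS}, such an operator is onto. As $\sigma(\Omega_{k})<\infty$, the functional $\varphi\mapsto\int\varphi\,d\sigma$ belongs to $V^{*}$, so \eqref{eqn:weak-damped} has a solution $u_{k}\in V$. Testing with $\min\{u_{k},0\}$ shows that $u_{k}\ge0$.

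Let $z$ be as in the statement, and put $\varphi=(u_{k}-z)_{+}$. Since $0\le\varphi\le u_{k}$, we have $\varphi\in V$. By \eqref{eqn:weak-damped} and \ref{P:weak},
\[
\int_{\Omega_{k}}\bigl(\A(x,\nabla u_{k})-\A(x,\nabla z)\bigr)\cdot\nabla\varphi\,dx
\le\frac1k\int_{\Omega_{k}}(z-u_{k})\varphi\,d\sigma\le0.
\]
Strict monotonicity gives $\nabla\varphi=0$, so $u_{k}\le z$ q.e. The choice $z=k$ yields $u_{k}\le k$ q.e., and thus $u_{k}$ is a weak supersolution by \eqref{eqn:weak-damped}. We take its $\A$-superharmonic representative. By \ref{P:basic}, all these inequalities then hold everywhere in $\Omega_{k}$.
\end{proof}

A supersolution to \eqref{eqn:problem} need not belong to $H^{1,p}_{\loc}(\Omega;w)$. The next lemma places an admissible comparison function underneath it.

\begin{lemma}\label{lem:sweep}
Let $v\ge0$ be $\A$-superharmonic in $\Omega$, and let $k>0$. There is a locally bounded $\A$-superharmonic function $z$ in $\Omega$ such that
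\[
\min\{v,k\}\le z\le v
\quad\text{and}\quad
\mu[z]\ge\mathbf{1}_{\{v\le k\}}\,\mu[v].
\]
\end{lemma}

\begin{proof}
The set $G=\{v>k\}$ is open; put $F=\Omega\setminus G$. Exhaust $G$ by regular open sets $G_{1}\Subset G_{2}\Subset\cdots$, and define
\[
z_{0}=v,\qquad z_{j}=P(z_{j-1},G_{j}).
\]
These functions decrease, and $z_{j}=v$ outside $G_{j}$. Comparison with the constant $k$ gives $z_{j}\ge k$ in $G_{j}$. Hence the limit $z$ satisfies $\min\{v,k\}\le z\le v$, and it is $\A$-harmonic in $G$ by \ref{P:limit}.

The function $z$ is continuous in $G$. At each point of $F$ it touches its lower semicontinuous minorant $\min\{v,k\}$, so it is lower semicontinuous there as well. It inherits the comparison property from the $z_{j}$, because $h\le z$ on the boundary of a domain implies $h\le z_{j}$ there for all $j$. Thus $z$ is $\A$-superharmonic in $\Omega$.

Since $z_{j}=v$ in the open neighborhood $\Omega\setminus\overline{G_{j}}$ of $F$, we have $\mu[z_{j}]\ge\mathbf{1}_{F}\,\mu[v]$. Theorem \ref{thm:TW} gives $\mu[z]\ge\mathbf{1}_{F}\,\mu[v]$.

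It remains to bound $z$ near a point $x_{0}\in F$. Suppose that $B(x_{0},5r)\subset\Omega$. Let $x\in G\cap B(x_{0},r)$, and set $d=\dist(x,F)<r$. Then $z$ is $\A$-harmonic in $B(x,d)$ and $\A$-superharmonic in $B(x,4d)$. Also $B(x,2d)$ meets $F$, where $z\le k$. By \ref{P:harnack} and doubling,
\[
z(x)\le C\inf_{B(x,d/2)}z
\le C\left(\fint_{B(x,2d)}z^{s}\,dw\right)^{1/s}
\le C\inf_{B(x,2d)}z\le Ck.
\]
Hence $z$ is bounded in $B(x_{0},r)$.
\end{proof}

\begin{proposition}\label{prop:minimal}
The functions $u_{k}$, extended by zero, increase to a limit $u$. If $u\not\equiv\infty$, then $u$ is the minimal nonnegative $\A$-superharmonic solution to \eqref{eqn:problem}.
\end{proposition}

\begin{proof}
We have $\mu[u_{k+1}]\ge(1-u_{k+1}/k)\sigma$ in $\Omega_{k}$, so $u_{k}\le u_{k+1}$ by Lemma \ref{lem:damped}. Suppose that $u\not\equiv\infty$. By \ref{P:limit}, $u$ is $\A$-superharmonic in $\Omega_{l}$ for all large $l$, and hence in $\Omega$. It is finite $\sigma$-a.e. by \ref{P:basic}, so
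\begin{equation}\label{eqn:density}
0\le\frac{u_{k}}{k}\le\min\left\{1,\frac{u}{k}\right\}\to0
\quad\sigma\text{-a.e.}
\end{equation}
Since $\mu[u_{k}]=(1-u_{k}/k)\sigma$ in $\Omega_{k}$, dominated convergence and Theorem \ref{thm:TW} give $\mu[u]=\sigma$.

Let $v$ be any nonnegative $\A$-superharmonic supersolution. Fix $k$ and take $z$ from Lemma \ref{lem:sweep}. Because $z\ge0$ everywhere and $z\ge k$ on $\{v>k\}$,
\[
\mu[z]\ge\mathbf{1}_{\{v\le k\}}\,\sigma\ge\left(1-\frac{z}{k}\right)\sigma.
\]
Lemma \ref{lem:damped} gives $u_{k}\le z\le v$. Therefore $u\le v$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.1]{H1} the role of $z$ is played by $\min\{v,k\}$, through the inequality $\mu[\min\{v,k\}]\ge\mathbf{1}_{\{v<k\}}\,\mu[v]$. This is easy when $v$ is locally bounded. In general it requires passing to a weak limit of measures on the set $\{v<k\}$, which need not be open. That step needs a further argument, and it is here that \cite{PV} invokes \cite{KKT}. The difficulty does not arise in Lemma \ref{lem:sweep}, since each $z_{j}$ agrees with $v$ on a neighborhood of $\{v\le k\}$.
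\end{remark}

\section{The trace inequality}\label{sec:trace}

Inequality \eqref{eqn:trace} with $q<p$ was characterized through capacities by Maz'ya and Netrusov \cite{MN}. On $\R^{n}$ it was characterized through Wolff potentials by Cascante, Ortega and Verbitsky \cite{COV} and Verbitsky \cite{V}, and \eqref{eqn:COV} is the analogue of their result. As in \cite{H2}, the lower bounds come from a Picone-type inequality (cf.\ \cite{AH,V}). We apply it to an arbitrary locally bounded $\A$-superharmonic function, so that the converse part needs only truncation.

\begin{lemma}\label{lem:picone}
Let $z\ge0$ be locally bounded and $\A$-superharmonic in $D$, and let $\nu=\mu[z]$. For every $f\in C_{c}^{\infty}(D)$,
\begin{equation}\label{eqn:lower1}
\int_{D}|f|^{q}\,d\nu\le L^{\frac qp}\|\nabla f\|_{p}^{q}\left(\int_{D}z^{q\theta}\,d\nu\right)^{\frac{p-q}{p}}.
\end{equation}
If $z^{\theta}\in H_{0}^{1,p}(D;w)$, then also
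\begin{equation}\label{eqn:lower2}
\int_{D}|f|^{q}\,d\nu\le L\|\nabla f\|_{p}^{q}\,\|\nabla z^{\theta}\|_{p}^{p-q}.
\end{equation}
\end{lemma}

\begin{proof}
By \ref{P:harnack} we may assume that $z>0$. Then $z$ is locally bounded away from zero, and $|f|^{p}z^{1-p}$ is admissible in \ref{P:weak}. With $t=|f||\nabla z|/z$, the structure conditions give
\[
\A(x,\nabla z)\cdot\nabla(|f|^{p}z^{1-p})
\le\bigl(p\beta t^{p-1}|\nabla f|-(p-1)\alpha t^{p}\bigr)w
\le L|\nabla f|^{p}w,
\]
since the middle term is largest at $t=\beta|\nabla f|/\alpha$. Thus
\begin{equation}\label{eqn:picone}
\int_{D}|f|^{p}z^{1-p}\,d\nu\le L\|\nabla f\|_{p}^{p}.
\end{equation}
H\"older's inequality applied to $|f|^{q}=(|f|^{p}z^{1-p})^{q/p}(z^{q\theta})^{(p-q)/p}$ gives \eqref{eqn:lower1}.

If $z^{\theta}\in H_{0}^{1,p}(D;w)$, then \ref{S:extend} allows us to take $f=z^{\theta}$ in \eqref{eqn:picone}. Since $p\theta+1-p=q\theta$, this gives $\int_{D}z^{q\theta}\,d\nu\le L\|\nabla z^{\theta}\|_{p}^{p}$. Inserting it in \eqref{eqn:lower1} proves \eqref{eqn:lower2}.
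\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence and upper bounds.}
Assume \eqref{eqn:trace}. By \ref{S:extend}, $\sigma\in\M_{0}^{+}(\Omega)$ and \eqref{eqn:trace} holds on $H_{0}^{1,p}(\Omega;w)$. Let $u_{k}\uparrow u$ be as in Proposition \ref{prop:minimal}, and put
\[
E_{k}=\int_{\Omega}u_{k}^{q\theta}\,d\sigma\le k^{q\theta}\sigma(\Omega_{k})<\infty.
\]
For $\epsilon>0$, test \eqref{eqn:weak-damped} with $(u_{k}^{q\theta}-\epsilon^{q\theta})_{+}\in V$. Since $q\theta-1=p(\theta-1)$, we obtain
\[
E_{k}\ge\alpha q\theta\int_{\{u_{k}>\epsilon\}}u_{k}^{p(\theta-1)}|\nabla u_{k}|^{p}\,dw
=\frac1M\,\|\nabla(u_{k}^{\theta}-\epsilon^{\theta})_{+}\|_{p}^{p}.
\]
Let $\epsilon\downarrow0$. By \ref{S:monotone}, $u_{k}^{\theta}\in H_{0}^{1,p}(\Omega;w)$, and by \eqref{eqn:trace},
\[
\|\nabla u_{k}^{\theta}\|_{p}^{p}\le ME_{k}\le MC_{1}^{q}\|\nabla u_{k}^{\theta}\|_{p}^{q}.
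\]
Consequently,
\[
\|\nabla u_{k}^{\theta}\|_{p}^{p-q}\le MC_{1}^{q}
\quad\text{and}\quad
E_{k}^{\frac{p-q}{pq}}\le M^{\frac1p}C_{1}.
\]
Now \ref{S:monotone} and monotone convergence give \eqref{eqn:BC} and the upper bounds in \eqref{eqn:energy} and \eqref{eqn:COV}. In particular $u\not\equiv\infty$, so $u$ is the minimal solution by Proposition \ref{prop:minimal}.

\smallskip
\emph{Lower bound in \eqref{eqn:COV}.}
Let $f\in C_{c}^{\infty}(\Omega)$. For large $k$, inequality \eqref{eqn:lower1} with $z=u_{k}$ and $D=\Omega_{k}$ gives
\[
\int_{\Omega}|f|^{q}\left(1-\frac{u_{k}}{k}\right)d\sigma
\le L^{\frac qp}\|\nabla f\|_{p}^{q}\left(\int_{\Omega}u^{q\theta}\,d\sigma\right)^{\frac{p-q}{p}}.
\]
By \eqref{eqn:density}, the left-hand side tends to $\int_{\Omega}|f|^{q}\,d\sigma$. The bound follows because $C_{1}$ is the best constant.

\smallskip
\emph{The converse and the lower bound in \eqref{eqn:energy}.}
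We no longer assume \eqref{eqn:trace}. Let $u$ be any nonnegative $\A$-superharmonic solution satisfying \eqref{eqn:BC}, and put $z_{m}=\min\{u,m\}$. Then $z_{m}^{\theta}\in H_{0}^{1,p}(\Omega;w)$ and $\|\nabla z_{m}^{\theta}\|_{p}\le\|\nabla u^{\theta}\|_{p}$. By \eqref{eqn:riesz}, the nonnegative measures $\mu[z_{m}]$ converge to $\sigma$ as distributions, and hence against continuous functions with compact support. For $f\in C_{c}^{\infty}(\Omega)$, inequality \eqref{eqn:lower2} therefore yields
\[
\int_{\Omega}|f|^{q}\,d\sigma=\lim_{m\to\infty}\int_{\Omega}|f|^{q}\,d\mu[z_{m}]
\le L\|\nabla f\|_{p}^{q}\,\|\nabla u^{\theta}\|_{p}^{p-q}.
\]
Thus \eqref{eqn:trace} holds, and its best constant satisfies $C_{1}^{q}\le L\|\nabla u^{\theta}\|_{p}^{p-q}$. For the minimal solution this is the lower bound in \eqref{eqn:energy}.
\end{proof}

\end{document}
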